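\documentclass[reqno,12pt]{amsart}
\usepackage[left=1.1in,right=1.1in,top=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\pO}{\partial\Omega}

\title[The Neumann problem: a sharp criterion]{A sharp solvability criterion for the Neumann problem of special Lagrangian type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the smooth bounded domains on which the Neumann problem for special Lagrangian type equations is solvable for all boundary data. They are the convex domains when the phase is supercritical, and the $(n-2)$-convex domains when it is critical. Neither condition has to be strict. The criterion holds pointwise for variable phases, for every oblique vector field, and for both the Robin and the classical Neumann condition. For the special Lagrangian equation with subcritical phase we show that no domain has this property, which completes the classification over all constant phases.
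\end{abstract}

\maketitle

\section{Introduction}

For a symmetric matrix $A$ put $F(A)=\sum_{i=1}^n\arctan\lambda_i(A)$. Harvey--Lawson \cite{HL82} showed that the gradient graph of a solution of the special Lagrangian equation $F(D^2u)=\Theta$ minimizes volume in $\R^n\times\R^n$. The phase
\[
\Theta_c=\frac{(n-2)\pi}{2}
\]
is called critical. In this paper we consider the equation
\begin{equation}\label{eq}
\sum_{i=1}^n\arctan\frac{\lambda_i(D^2u)}{f(x)}=\Theta(x).
\end{equation}
It is the Lagrangian mean curvature equation when $f\equiv1$, and the special Lagrangian type equation of Qiu--Zhang \cite{QZ} when $\Theta$ is constant. For $\Theta\ge\Theta_c$, interior estimates in these two cases can be found in \cite{WaY,WY14,Qiu,Zhou,BMS,Ding,CZZ}, and the Dirichlet problem is treated in \cite{CNS,HL21,Lu}. For subcritical phases there are singular solutions \cite{NV,WY13}.

The Neumann problem on uniformly convex domains was solved by Lions--Trudinger--Urbas \cite{LTU} for the Monge--Amp\`ere equation, and by Ma--Qiu \cite{MQ} and Qiu--Xia \cite{QX} for the $k$-Hessian equation. On the same domains, Chen--Ma--Wei \cite{CMW} and Wang \cite{Wang} treated the supercritical and the critical special Lagrangian equation. The work closest to ours is that of Qiu--Zhang \cite{QZ}. They solved \eqref{eq} with $u_\nu=-u+\phi$ and with $u_\nu=\lambda+\phi$, for a constant phase $\Theta\in[\Theta_c,n\pi/2)$ and a domain with positive principal curvatures.

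Less is known for other domains and other boundary directions. The results of Urbas \cite{U95,U98} and Jiang--Trudinger \cite{JT} require structure conditions on the boundary operator, such as a large Robin coefficient. Lyu \cite{Lyu} recently lowered the regularity needed for the $k$-Hessian equation on uniformly convex domains, and showed for $3\le k\le n-2$ that the Neumann problem can fail to have a classical solution on a strictly $(k-1)$-convex domain. So a curvature condition that suffices for the Dirichlet problem need not suffice for the Neumann problem. For $k=2$, the introduction of \cite{Lyu} reports a remark of Hung--Liu--Trudinger that global $C^2$ estimates hold for oblique problems on mean convex domains.

We find the exact condition for \eqref{eq}. Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded connected smooth domain with outer unit normal $\nu$. Its principal curvatures $\kappa=(\kappa_1,\dots,\kappa_{n-1})$ are taken positive for a ball, and $\beta$ is any smooth vector field on $\pO$ with $\beta\cdot\nu>0$. Except in Theorem \ref{thm3} we assume
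\begin{equation}\label{data}
f,\Theta\in C^\infty(\Ob),\qquad f>0,\qquad \Theta_c\le\Theta<\frac{n\pi}2\quad\text{on }\Ob .
\end{equation}
With $\sigma_k$ the elementary symmetric functions, the condition is that at every $y\in\pO$
\begin{equation}\label{C}\tag{C}
\begin{cases}
\kappa_i(y)\ge0\ \text{ for }1\le i\le n-1,&\text{if }\Theta(y)>\Theta_c,\\
\sigma_k(\kappa(y))\ge0\ \text{ for }1\le k\le n-2,&\text{if }\Theta(y)=\Theta_c.
\end{cases}
\end{equation}
We call $\Omega$ $(n-2)$-convex if the inequalities in the second line hold on all of $\pO$. This is no restriction for $n=2$, and it is mean convexity for $n=3$.

\begin{theorem}\label{thm1}
Assume \eqref{data}. If \eqref{C} holds, then for every $\phi\in C^\infty(\pO)$ the problem
\begin{equation}\label{Robin}
F(D^2u/f)=\Theta\ \text{ in }\Omega,\qquad u_\beta=-u+\phi\ \text{ on }\pO
\end{equation}
has a unique solution $u\in C^\infty(\Ob)$, and
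\[
\|u\|_{C^2(\Ob)}\le C\big(n,\Omega,\beta,\|f\|_{C^2},\|f^{-1}\|_{L^\infty},\|\Theta\|_{C^2},\max\Theta,\|\phi\|_{C^3}\big).
\]
If \eqref{C} fails at some point, then there is $\phi\in C^\infty(\pO)$ for which \eqref{Robin} has no solution in $C^2(\Omega)\cap C^1(\Ob)$.
\end{theorem}

The same criterion governs the classical Neumann problem.

\begin{theorem}\label{thm2}
Assume \eqref{data}. If \eqref{C} holds, then for every $\phi\in C^\infty(\pO)$ there is exactly one $\lambda\in\R$ for which
\begin{equation}\label{Neumann}
F(D^2u/f)=\Theta\ \text{ in }\Omega,\qquad u_\beta=\lambda+\phi\ \text{ on }\pO
\end{equation}
has a solution $u\in C^\infty(\Ob)$, and $u$ is unique up to an additive constant. If \eqref{C} fails at some point, then there is $\phi\in C^\infty(\pO)$ for which \eqref{Neumann} has no solution in $C^2(\Omega)\cap C^1(\Ob)$ for any $\lambda$.
\end{theorem}

For the special Lagrangian equation we can treat every phase.

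\begin{theorem}\label{thm3}
Let $f\equiv1$ and let $\Theta\in(-n\pi/2,n\pi/2)$ be constant. Problem \eqref{Robin} has a solution in $C^2(\Ob)$ for every $\phi\in C^\infty(\pO)$ if and only if either
\begin{enumerate}
\item $|\Theta|>\Theta_c$ and $\Omega$ is convex, or
\item $|\Theta|=\Theta_c$ and $\Omega$ is $(n-2)$-convex.
\end{enumerate}
The same is true for problem \eqref{Neumann}.
\end{theorem}

\begin{remark}
Theorems \ref{thm1} and \ref{thm2} contain the two main theorems of \cite{QZ}. They also give the exact domains for admissible solutions of several Hessian equations: convex for $\det D^2u=f^2$ in $\R^2$ and for $\sigma_3/\sigma_1=f^2$ in $\R^3$, mean convex for $\sigma_2=f^2$ in $\R^3$, and $2$-convex for $\sigma_3/\sigma_1=f^2$ in $\R^4$. For $\sigma_2$, our $C^2$ estimate overlaps with the remark of Hung--Liu--Trudinger mentioned above. We make no claim about subcritical phases when $f$ or $\Theta$ is not constant.
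\end{remark}

Condition \eqref{C} plays the role that mean convexity plays in the theorem of Jenkins--Serrin \cite{JS} on minimal graphs, and our barriers are modeled on theirs. Let $d$ be the distance to $\pO$, and write the boundary condition as $w:=u_\beta-\varphi(x,u)=0$. Our substitute for uniform convexity is the inequality $|\nabla d|^2+|\nabla w|^2\ge c$ on the gradient graph, which follows from obliqueness alone. It gives the double normal estimate. It also forces the Hessian to be comparable to its maximum at some point a fixed distance from the boundary. At that point we use the integral method of Warren--Yuan and Wang--Yuan \cite{WaY,WY14}.

\medskip
\noindent\textbf{Notations.} The eigenvalues of $D^2u$ are $\lambda_1\ge\dots\ge\lambda_n$. We put
\[
A=D^2u/f,\qquad a_i=\lambda_i/f,\qquad g=I+A^2,\qquad (g^{ij})=g^{-1},
\]
and $Lv=g^{ij}v_{ij}$, $\langle\nabla v,\nabla z\rangle=g^{ij}v_iz_j$. Subscripts and $D$ denote Euclidean derivatives. The function $d$ is smooth on the closure of $\Omega_{\mu}=\{x\in\Omega:d(x)<\mu\}$ for $\mu\le\mu_0(\Omega)$, and there we set $\nu=-Dd$. Unless stated otherwise, solutions belong to $C^\infty(\Ob)$. The positive constants $c,C$ and the terms $O(\cdot)$ depend only on the quantities listed in Theorem \ref{thm1} and on those named in the statement being proved.

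\section{Preliminaries}

\subsection{Algebraic properties of the equation}
Let
\[
\cC_m=\{b\in\R^m:\sigma_k(b)\ge0\text{ for }1\le k\le m-1\}.
\]
We use the same symbol for the set of symmetric $m\times m$ matrices with eigenvalues in $\cC_m$. This set is a closed G\aa rding cone, so it is convex \cite{CNS}. It contains the nonnegative matrices.

\begin{lemma}\label{cone}
A vector $b$ with a negative entry lies in $\cC_m$ if and only if its other entries are positive and $\sum_i1/b_i\le0$. Moreover:
\begin{enumerate}
\item If $b\in\cC_m$, then $b_i+b_j\ge0$ for $i\ne j$, and $\sum_ib_it_i^2\ge0$ whenever $\sum_it_i=0$.
\item If a matrix $M$ lies in $\cC_m$, then its diagonal lies in $\cC_m$, its restriction to any hyperplane lies in $\cC_{m-1}$, and $(\sigma_k^{ij}(M)):=(\partial\sigma_k/\partial M_{ij})\ge0$ for $1\le k\le m-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $m=1$ is trivial. Let $b_1\ge\dots\ge b_m$ with $b_m<0$, and let $p(t)=\prod_i(t+b_i)$. The polynomial $p'$ has real roots and coefficients $(m-k)\sigma_k(b)$. Hence $b\in\cC_m$ if and only if $p'$ has no positive root. By Rolle's theorem this requires $b_{m-1}>0$. In that case the largest root of $p'$ is the zero of the decreasing function $\sum_i(t+b_i)^{-1}$ on $(-b_{m-1},-b_m)$. It is nonpositive exactly when $\sum_i1/b_i\le0$.

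For such $b$ the Cauchy inequality gives
\begin{equation}\label{cauchy}
|b_m|\Big(\sum_{i<m}t_i\Big)^2\le\sum_{i<m}b_it_i^2,
\end{equation}
and (1) follows. The diagonal part of $M$ is an average of orthogonal conjugates of $M$, so it lies in $\cC_m$. By the first assertion, deleting an entry maps $\cC_m$ into $\cC_{m-1}$. This gives $(\sigma_k^{ij})\ge0$. In a basis that diagonalizes the restriction, it also gives the statement on hyperplanes.
\end{proof}

Parts (1) and (2) of the next lemma are known; see \cite{WY14,QZ}.

\begin{lemma}\label{phase}
Let $F(A)=\Theta_c+\epsilon$ with $\epsilon\ge0$.
\begin{enumerate}
\item $A\in\cC_n$. If $\epsilon>0$, then $A\ge-(\cot\epsilon)I$.
\item $\tr(AH^2)\ge0$ for every symmetric $H$ with $\tr H=0$.
\item If $M\in\cC_n$ and $M\ge-NI$ with $N\ge0$, then $\tr((I+A^2)^{-1}M)\ge-2N\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=\operatorname{diag}(a_1,\dots,a_n)$ with $a_1\ge\dots\ge a_n$. Write $a_i=\cot\vartheta_i$ with $\vartheta_i\in(0,\pi)$, so that $\sum_i\vartheta_i=\pi-\epsilon$. The lower bound in (1) follows from $\vartheta_n<\pi-\epsilon$. If $a_n<0$, then $\sum_{i<n}\vartheta_i\le\pi-\vartheta_n<\pi/2$. Thus $a_i>0$ for $i<n$, and superadditivity of the tangent gives $\sum_{i<n}1/a_i\le-1/a_n$. This proves (1). Part (2) follows from Lemma \ref{cone}(1) and
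\[
\tr(AH^2)=\sum_ia_iH_{ii}^2+\sum_{i<j}(a_i+a_j)H_{ij}^2 .
\]

The trace in (3) equals $\sum_iM_{ii}t_i^2$ with $t_i=\sin\vartheta_i$. We may assume $M_{jj}<0$ for some $j$. Put $t=\sum_{i\ne j}t_i$. Then $t_j=\sin(\epsilon+\sum_{i\ne j}\vartheta_i)\le\epsilon+t$ and $t_j\le1$. Applying \eqref{cauchy} to the diagonal of $M$, we get $\sum_iM_{ii}t_i^2\ge|M_{jj}|(t^2-t_j^2)\ge-2N\epsilon$.
\end{proof}

In particular, a solution of \eqref{eq} is subharmonic and satisfies $|\lambda_n|\le\lambda_{n-1}$.

\subsection{Differentiating the equation}
Let $\xi$ be a constant unit vector and $H=g^{-1/2}A_\xi g^{-1/2}$. Differentiating $F(A)=\Theta$ gives
\[
\tr H=\Theta_\xi,\qquad \tr(g^{-1}A_{\xi\xi})=\Theta_{\xi\xi}+2\tr(AH^2).
\]
Since $D^2u=fA$, and $g^{-1/2}$ and $g^{-1/2}A$ have norm at most one, we obtain
\begin{equation}\label{diff}
Lu_\xi=O(1),\qquad Lu_{\xi\xi}=2f\tr(AH^2)+O(1).
\end{equation}
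It follows that for any $C^2$ function $\Phi$,
\begin{equation}\label{first}
|L[\Phi(x,u,Du)]|+|\nabla[\Phi(x,u,Du)]|\le C,
\end{equation}
where $C$ also depends on $\|u\|_{C^1}$ and on the $C^2$ norm of $\Phi$.

\begin{lemma}\label{second}
Wherever $u_{\xi\xi}\ge1$, we have $Lu_{\xi\xi}\ge-C\lambda_1(1+|\nabla u_{\xi\xi}|/u_{\xi\xi})$.
\end{lemma}

\begin{proof}
Let $\eta=g^{1/2}\xi/|g^{1/2}\xi|$. The matrix $H-\Theta_\xi\,\eta\otimes\eta$ is trace free, so Lemma \ref{phase}(2) gives
\[
\tr(AH^2)\ge2\Theta_\xi\,A\eta\cdot H\eta-\Theta_\xi^2\,A\eta\cdot\eta\ge-C\lambda_1(1+|H\eta|).
\]
Now $H\eta=g^{-1/2}A_\xi\xi/|g^{1/2}\xi|$, where $fA_\xi\xi=Du_{\xi\xi}-f_\xi A\xi$ and $|g^{1/2}\xi|\ge u_{\xi\xi}/f$. Thus $|H\eta|\le(|\nabla u_{\xi\xi}|+C)/u_{\xi\xi}$, and the lemma follows from \eqref{diff}.
\end{proof}

The next lemma is a weak form of the Jacobi inequality of \cite{WY14}. In this form it holds for variable $f$ and $\Theta$, and also for $n=2$.

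\begin{lemma}\label{logsub}
Let $K=1+\max f$ and $b=\log(K+\max\{K,\lambda_1\})$. Then $b$ is locally Lipschitz and semiconvex, and $Lb\ge-C(1+|\nabla b|)$ almost everywhere.
\end{lemma}

\begin{proof}
The first assertion follows from $\lambda_1=\max_{|\xi|=1}u_{\xi\xi}$. By Alexandrov's theorem it suffices to consider a point $x$ where $b$ has a second order expansion. If $\lambda_1(x)\le K$, then $x$ is a minimum point of $b$ and $Lb(x)\ge0$. So let $\lambda_1(x)>K$. Diagonalize $D^2u(x)$, and let $m$ be the multiplicity of $\lambda_1$.

We argue first as in \cite[Lemma 5]{BCD}. The matrix $\lambda_1I-D^2u$ is nonnegative, and at $x$ it vanishes on $e_1,\dots,e_m$. Hence $u_{kli}=\delta_{kl}D_i\lambda_1$ for $k,l\le m$. Evaluating this matrix at $x+te_i$ on the vector $e_1+t\sum_{l>m}u_{1li}(\lambda_1-\lambda_l)^{-1}e_l$ gives
\begin{equation}\label{eig}
D_{ii}\lambda_1\ge u_{11ii}+2\sum_{l>m}\frac{u_{1li}^2}{\lambda_1-\lambda_l}.
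\end{equation}
Put $y_i=g^{ii}u_{ii1}/f$. For $1<i\le m$ we have $u_{11i}=0$ and $y_i=y_1$. With $\xi=e_1$,
\[
H_{ii}=y_i-a_ig^{ii}f_1/f,\qquad H_{1l}^2=g^{11}g^{ll}u_{11l}^2/f^2\quad(l>1).
\]
Therefore $s:=\sum_iy_i=O(1)$ and $a_iH_{ii}^2\ge a_iy_i^2-C|y_i|-C$. We combine \eqref{diff} with \eqref{eig}, keeping only the terms $i=1$ and $i=l$ in the resulting double sum. Using $a_i+a_j\ge0$ and
\[
g^{11}g^{ll}(a_1+a_l)+\frac{g^{11}}{a_1-a_l}=\frac{g^{ll}}{a_1-a_l},
\]
we find
\begin{equation}\label{Llam}
L\lambda_1\ge\sum_{l>m}\frac{2g^{ll}u_{11l}^2}{\lambda_1-\lambda_l}
+2f\Big[\sum_ia_iy_i^2+\sum_{l>m}\frac{1+a_l^2}{a_1-a_l}y_l^2\Big]-C\sum_i|y_i|-C.
\end{equation}

Let $\tilde a=(a_1/2,a_2,\dots,a_{n-1},\tilde a_n)$, where $\tilde a_n=a_n$ if $a_n\ge0$ and $\tilde a_n=a_n+a_n^2/(a_1-a_n)$ if $a_n<0$. In the second case $1/\tilde a_n=1/a_n-1/a_1$, so $\sum_i1/\tilde a_i=\sum_i1/a_i\le0$. Thus $\tilde a\in\cC_n$ in both cases. Lemma \ref{cone}(1), applied to $y-se_1$, gives $\sum_i\tilde a_iy_i^2\ge-Ca_1(1+|y_1|)$. Since $a_1-a_l\le2a_1$, the bracket in \eqref{Llam} is at least
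\[
\frac{a_1}2y_1^2+\sum_{l>m}\frac{y_l^2}{2a_1}-Ca_1(1+|y_1|).
\]
The middle term absorbs $C\sum_{l>m}|y_l|$ at a cost of $Ca_1$. Hence
\[
L\lambda_1\ge\frac1{\lambda_1}\sum_{l>1}g^{ll}u_{11l}^2+\lambda_1y_1^2-C\lambda_1(1+|y_1|).
\]
Finally, $g^{11}u_{111}^2=(f^2+\lambda_1^2)y_1^2$ and $f^2\le K\lambda_1$. So $\lambda_1y_1^2\ge g^{11}u_{111}^2/(K+\lambda_1)$ and $|y_1|\le2|\nabla b|$. We conclude that
\[
L\lambda_1\ge\frac{|\nabla\lambda_1|^2}{K+\lambda_1}-C\lambda_1(1+|\nabla b|),
\]
which proves the lemma.
\end{proof}

\subsection{The distance function}
Condition \eqref{C} enters the a priori estimates only through the following lemma.

\begin{lemma}\label{dist}
If \eqref{C} holds, then $Ld\le C(d+|\nabla d|)$ in $\Omega_{\mu_0}$.
\end{lemma}

\begin{proof}
Let $y\in\pO$ be nearest to $x$, and let $\II=-D^2d(y)$. This matrix has eigenvalues $(\kappa(y),0)$, and $Ld(x)=-\tr(g^{-1}\II)+O(d)$. If $\II\ge0$ we are done. Otherwise $\Theta(y)=\Theta_c$, $\kappa(y)\in\cC_{n-1}$, and exactly one curvature, say $\kappa_1$, is negative. For $\delta>0$ let
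\[
M=\II+\delta(I-\nu\otimes\nu)+\frac{\kappa_1^2}{\delta}\,\nu\otimes\nu .
\]
If $\delta\ge|\kappa_1|$, then $M\ge0$. If $\delta<|\kappa_1|$, then
\[
\tr M^{-1}\le\frac1{|\kappa_1|}+\frac\delta{\kappa_1^2}-\frac1{|\kappa_1|-\delta}\le0 .
\]
In both cases $M\in\cC_n$. Since $\Theta(x)-\Theta_c\le Cd$, Lemma \ref{phase}(3) gives
\[
\tr(g^{-1}\II)+n\delta+\kappa_1^2|\nabla d|^2/\delta\ge-Cd .
\]
Now take $\delta=|\nabla d|$.
\end{proof}

\section{$C^0$ and $C^1$-estimates}

This section needs no curvature condition. Fix $h\in C^\infty(\Ob)$ with $h=0$ and $h_\beta=1$ on $\pO$. Fix also $R$ with $n\arctan(R/\max f)>\max\Theta$. By ellipticity, if $u$ solves \eqref{eq} and $p\in\R^n$, then
\begin{equation}\label{nomin}
u+p\cdot x-R|x|^2/2\quad\text{has no local minimum in }\Omega .
\end{equation}

\subsection{$C^0$-estimate}
We write both boundary conditions as $u_\beta=\ell+\phi$, where $\ell=-u$ in \eqref{Robin} and $\ell\equiv\lambda$ in \eqref{Neumann}.

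\begin{lemma}\label{C0}
If $u\in C^2(\Omega)\cap C^1(\Ob)$ solves \eqref{Robin} or \eqref{Neumann}, then $-\max\phi\le\ell\le C-\min\phi$ on $\Ob$, with $C$ independent of $\phi$.
\end{lemma}

\begin{proof}
The subharmonic function $u$ has a maximum point on $\pO$. There $u_\beta\ge0$ and $\ell=\min\ell$. By \eqref{nomin}, $u-R|x|^2/2$ has a minimum point on $\pO$. There $u_\beta\le C$ and $\ell\ge\max\ell-C$.
\end{proof}

\subsection{The gradient estimate}
We use the two-point method of Ishii--Lions \cite{IL} with a distance adapted to $\beta$, as is usual for viscosity solutions \cite{Barles}. On $\pO$ let
\[
S=\beta\otimes\nu+\nu\otimes\beta-(\beta\cdot\nu)\,\nu\otimes\nu+N(I-\nu\otimes\nu).
\]
Then $S\nu=\beta$. One eigenvalue of $S$ is $\beta\cdot\nu+O(1/N)$ and the others are $N+O(1/N)$. So for large $N$,
\begin{equation}\label{S}
S>0,\qquad\text{and}\qquad\tr S>2\lambda_{\max}(S)\ \text{ if }n\ge3 .
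\end{equation}
These conditions are open and convex, and they hold for $I$. We may therefore extend $S$ smoothly to $\Ob$ so that \eqref{S} still holds. With $E=S^{-1}$, define
\[
\rho(x,y)=e^{N_1(h(x)+h(y))}\big[(E(x)+E(y))(x-y)\cdot(x-y)\big]^{1/2}.
\]
For $x\in\pO$ and $y\in\Ob$ we have $E(x)\beta(x)\cdot(x-y)=\nu(x)\cdot(x-y)\ge-C|x-y|^2$. Hence, for a large fixed $N_1$,
\begin{equation}\label{rho}
\beta(x)\cdot D_x\log\rho(x,y)\ge N_1-C>0\qquad(x\in\pO,\ y\in\Ob\setminus\{x\}).
\end{equation}

\begin{theorem}\label{grad}
Let $u$ solve \eqref{eq} with $u_\beta=-\varepsilon u+\phi$ on $\pO$, where $0\le\varepsilon\le1$. Then $|Du|\le C$ on $\Ob$, where $C$ also depends on $\|u\|_{C^0}$.
\end{theorem}

\begin{proof}
Extend $\phi$ to $\Ob$. As in \cite[Lemma 2.1]{Lyu}, put $v=e^{\varepsilon h}u-h\phi$. Then $v_\beta=0$ on $\pO$ and
\begin{equation}\label{vu}
D^2v=e^{\varepsilon h}D^2u+\varepsilon(Dh\otimes Dv+Dv\otimes Dh)+O(1).
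\end{equation}
Let $\omega(t)=t-t^{3/2}$, so that $1/2\le\omega'\le1$ on $[0,1/9]$. It suffices to show that, for a large uniform constant $\Lambda$,
\[
v(x)-v(y)-\Lambda\omega(\rho(x,y))\le0\qquad\text{whenever }\rho(x,y)\le1/9 .
\]
Suppose the left side has a positive maximum at $(x,y)$. Put $r=|x-y|>0$ and $e=(x-y)/r$. Then $r\le C/\Lambda$, so $\rho<1/9$. By \eqref{rho} and the symmetry of $\rho$, both $x$ and $y$ lie in $\Omega$. Since $|D_x\rho|\le C$ and $|D_x\rho+D_y\rho|\le Cr$, the first derivative test gives
\begin{equation}\label{Dv}
|Dv(x)|\le C\Lambda,\qquad|Dv(x)-Dv(y)|\le C\Lambda r .
\end{equation}

Take $\eta\in\R^n$ and $t\in\R$. Along the line $s\mapsto(x+s(\eta+te),\,y+s\eta)$ we have $\rho=(r+st)k(s)$. Here $c\le k(0)\le C$, $|k'(0)|\le C(|\eta|+|t|)$ and $|k''(0)|\le C(|\eta|+|t|)^2$. So at $s=0$, for small $r$,
\[
\frac{d^2}{ds^2}\omega(\rho)=\omega'\,(2tk'+rk'')-\tfrac34\rho^{-1/2}(tk+rk')^2\le-cr^{-1/2}t^2+Cr^{1/2}|\eta|^2 .
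\]
Let $X=e^{\varepsilon h(x)}D^2u(x)$ and $Y=e^{\varepsilon h(y)}D^2u(y)$. In the second derivative test, the gradient terms of \eqref{vu} contribute at most $C\Lambda(r|\eta|^2+|t||\eta|+t^2)$, by \eqref{Dv}. For large $\Lambda$ we obtain
\begin{equation}\label{XY}
X(\eta+te,\eta+te)-Y(\eta,\eta)\le-Pt^2+Q|\eta|^2\qquad\text{for all }\eta,t,
\end{equation}
where $P=c\Lambda r^{-1/2}$ and $Q=C(1+\Lambda r^{1/2})$. Note that $Q/P\le C/\Lambda$.

Taking $\eta=0$ gives $X(e,e)\le-P$. Hence $\lambda_n(X)\le-P$, and $\lambda_{n-1}(X)\ge P$ by Lemma \ref{phase}. Taking $t=0$ gives $\lambda_{n-1}(Y)\ge P-Q\ge P/2$. The eigenvectors of $X$ with positive eigenvalues span a hyperplane that does not contain $e$. For each $\eta$ we choose $t$ so that $\eta+te$ lies in this hyperplane, and then \eqref{XY} gives $Y\ge-QI$. The equation now implies
\[
\Theta(x)\le\Theta_c+\frac CP,\qquad\Theta(y)\ge\Theta_c+\frac cQ-\frac CP .
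\]
Since $|\Theta(x)-\Theta(y)|\le Cr$ and $\Lambda r\le C$, we get $c\le rQ\le C(r+r^{1/2})$. This is false for large $\Lambda$.
\end{proof}

\subsection{Oscillation estimate for the classical Neumann problem}

\begin{lemma}\label{osc}
Let $u$ solve \eqref{eq} with $|u_\beta|\le N$ on $\pO$. Then $\osc_\Omega u\le C$, where $C$ also depends on $N$.
\end{lemma}

\begin{proof}
Let $m=\max u$ and $v=1+m-u$. We find a uniform $\delta>0$ such that
\begin{equation}\label{harnack}
v(x)\le Cv(y)\qquad\text{for }x,y\in\Ob,\ |x-y|\le\delta .
\end{equation}
As $\min v=1$ and $\Ob$ is compact and connected, this proves the lemma.

\textbf{Case 1: $n\ge3$.} We adapt the H\"older estimate for $k$-convex functions \cite{TW}. By \eqref{S} there is $\alpha\in(0,1)$ with $\tr S>\frac{2-\alpha}{1-\alpha}\lambda_{\max}(S)$ on $\Ob$. Write $x-y=re$ with $|e|=1$. Up to a positive factor comparable to $r^{\alpha-2}$, the matrix $D_x^2\rho^\alpha$ equals $M+O(r)$, where, with $E=E(y)$,
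\[
M=E-(2-\alpha)\frac{Ee\otimes Ee}{Ee\cdot e},\qquad
M^{-1}=S(y)-\frac{2-\alpha}{1-\alpha}\,\frac{e\otimes e}{Ee\cdot e}.
\]
We have $Me\cdot e<0$ and $\tr M^{-1}>0$, so $M\notin\cC_n$. By compactness, $M$ stays a fixed distance from $\cC_n$.

Fix $y$, and put $k=v(y)$ and $z=-k/(k+m-u)$. Then $|z|\le1$ and $z_\beta\le N$. Also $D^2z\in\cC_n$, since $z$ is a convex increasing function of $u$. Suppose that
\[
(z-Nh)(x)-(z-Nh)(y)-\Lambda\rho(x,y)^\alpha
\]
has a positive maximum at $x$. Then $r^\alpha\le C/\Lambda$, and $x\in\Omega$ by \eqref{rho}. Thus $ND^2h+\Lambda D_x^2\rho^\alpha\ge D^2z$, so the left side lies in $\cC_n$. This is impossible for large $\Lambda$. Therefore $z(x)\le z(y)+C|x-y|^\alpha$ on $\Ob$. Since $z(y)\le-1/2$, we have $z\le-1/4$ within a uniform distance $\delta$ of $y$. This gives \eqref{harnack}.

\textbf{Case 2: $n=2$.} The function $\zeta=\log v$ satisfies $\Delta\zeta\le-|D\zeta|^2$ and $|\zeta_\beta|\le N$. Write $\beta/(\beta\cdot\nu)=\nu+\tau$ with $\tau$ tangential, and let $\bar\zeta$ be the mean of $\zeta$ over $\Omega$. The trace and Poincar\'e inequalities give
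\[
\int_\Omega|D\zeta|^2\le-\int_{\pO}\zeta_\nu\le C-\int_{\pO}(\zeta-\bar\zeta)\operatorname{div}_{\pO}\tau\le C+C\|D\zeta\|_{L^2}.
\]
So $\|D\zeta\|_{L^2}\le C$. Fix $\delta$ so small that, for every $y\in\Ob$, the sets $\Gamma_s=\Ob\cap\partial B_s(y)$ with $s\le2\delta$ are connected, and there is a vector $p$ with $|p|\le C$ and $p\cdot\beta>N+R|x\cdot\beta|$ on $\pO\cap B_{2\delta}(y)$. By Fubini's theorem there is $s\in(\delta,2\delta)$ with $\int_{\Gamma_s}|D\zeta|\le C$. Hence $\max_{\Gamma_s}v\le C\min_{\Gamma_s}v$.

By the choice of $p$, the maximum of the subharmonic function $u-p\cdot x$ over $\Ob\cap\overline B_s(y)$ is attained on $\Gamma_s$. By \eqref{nomin}, so is the minimum of $u+p\cdot x-R|x|^2/2$. Thus $\min_{\Gamma_s}v-C\le v\le\max_{\Gamma_s}v+C$ on $\Ob\cap\overline B_s(y)$. Since $v\ge1$, \eqref{harnack} follows.
\end{proof}

\section{Second order estimates}

In this section \eqref{C} holds, and $u$ solves \eqref{eq} with
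\[
u_\beta=\varphi(x,u)\quad\text{on }\pO .
\]
Here $\varphi$ is any smooth function, with no sign condition on $\varphi_u$. The constants also depend on $\|u\|_{C^1}$ and on the $C^3$ norm of $\varphi$. After dividing by $\beta\cdot\nu$, we may assume $\beta\cdot\nu=1$. We extend $\beta$ and $\varphi$ to $\Omega_{\mu_0}$ constantly along the normals, and put $w=u_\beta-\varphi(x,u)$. Then
\begin{equation}\label{Dw}
Dw=D^2u\,\beta-P,\qquad P_i=\varphi_{x_i}+\varphi_uu_i-u_kD_i\beta^k=O(1),
\end{equation}
and $|Lw|+|\nabla w|\le C$ by \eqref{first}.

\subsection{Boundary double normal derivative estimate}

\begin{lemma}\label{key}
There is a uniform $c_0>0$ such that $|\nabla d|^2+|\nabla w|^2\ge c_0$ in $\Omega_{\mu_0}$.
\end{lemma}

\begin{proof}
We have $I=g^{-1}+Ag^{-1}A$ and $fA\beta=Dw+P$. Hence
\[
1=\beta\cdot\nu=g^{-1/2}\beta\cdot g^{-1/2}\nu+\frac1f\,g^{-1/2}Dw\cdot g^{-1/2}A\nu+\frac1f\,g^{-1/2}AP\cdot g^{-1/2}\nu .
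\]
The right side is at most $C(|\nabla d|+|\nabla w|)$.
\end{proof}

The use of a convex function of $w$ in the next proof comes from \cite[Section 4.1]{QZ}. We compare it with the logarithmic barrier from the theory of minimal graphs \cite[Chapter 14]{GT}.

\begin{theorem}\label{normal}
We have $|w|\le Cd$ in $\Omega_{\mu_0}$. In particular, $|Dw|+|u_{\beta\beta}|\le C$ on $\pO$.
\end{theorem}

\begin{proof}
Choose $N$ with $Nc_0\ge1+\sup|Lw|$, and let $\Phi_\pm=e^{\pm Nw}-1$. By Lemma \ref{key},
\[
L\Phi_\pm=Ne^{\pm Nw}(\pm Lw+N|\nabla w|^2)\ge c_1-C_1|\nabla d|^2 .
\]
Let $\psi(d)=\delta\log(1+kd)$. Then $\psi''=-(\psi')^2/\delta$ and $d\psi'\le\delta$. By Lemma \ref{dist},
\[
L\psi(d)\le C\delta+C\psi'|\nabla d|-\frac{(\psi')^2}{\delta}|\nabla d|^2\le C_2\delta-\frac{(\psi')^2}{2\delta}|\nabla d|^2,
\]
with $C_2$ independent of $\delta$ and $k$. First fix $\delta<c_1/C_2$. Then fix $\mu\le\mu_0$ with $\delta/(8\mu^2)\ge C_1$. Finally fix $k\ge1/\mu$ with $\psi(\mu)\ge\sup\Phi_\pm$. In $\Omega_\mu$ we have $\psi'\ge\delta/(2\mu)$, so $L(\Phi_\pm-\psi(d))>0$. On $\partial\Omega_\mu$ we have $\Phi_\pm\le\psi(d)$. The maximum principle gives $N|w|\le\psi(d)\le\delta kd$ in $\Omega_\mu$. The rest follows from $|w|\le C$ and \eqref{Dw}.
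\end{proof}

\subsection{Global second order estimates}

\begin{theorem}\label{hess}
We have $|D^2u|\le C$ on $\Ob$.
\end{theorem}

We first move the problem away from the boundary.

\begin{lemma}\label{reduce}
There is a uniform $\mu>0$ such that $\max_{\Ob}\lambda_1\le C(1+\max_{\{d\ge\mu\}}\lambda_1)$.
\end{lemma}

\begin{proof}
For a unit vector $\xi$ write $s=\xi\cdot\nu(x)$ and $\tau=\xi-s\beta(x)$, so that $\tau\cdot\nu=0$. Put
\[
V(x,\xi)=u_{\xi\xi}-2sP\cdot\tau,\qquad q(x,\xi)=|\tau|^2+s^2,\qquad\psi=N_1d+N_2(d^2+w^2).
\]
The correction term in $V$ is an oblique version of the one in \cite{LTU}. Note that $c\le q\le C$. We will choose $N_1$, then $N_2$, and set $\mu=\min\{\mu_0,1/N_2\}$.

Let $e^\psi V/q$ attain its maximum over $\overline{\Omega_\mu}\times S^{n-1}$ at $(x_0,\xi)$. The lemma follows if $d(x_0)=\mu$ or if $V(x_0,\xi)$ is bounded by a uniform constant. So assume that $d(x_0)<\mu$ and that $V(x_0,\xi)$ is large. Since $\xi$ maximizes $V/q$ at $x_0$, the numbers $V$, $u_{\xi\xi}$ and $\lambda_1$ are comparable there. We keep $\xi$ fixed. The constants below do not depend on $N_1$ or $N_2$.

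\textbf{Case 1: $x_0\in\pO$.} On $\pO$ we have $w_\tau=0$, that is, $u_{\tau\beta}=P\cdot\tau$. Hence
\[
\frac Vq=\frac{u_{\tau\tau}+s^2u_{\beta\beta}}{|\tau|^2+s^2}.
\]
Since $u_{\beta\beta}\le C$ and the maximum is large, we must have $s=0$. Thus $\xi$ is tangential at $x_0$, and $D_\beta V=u_{\xi\xi\beta}+O(1)$ there. As $w=0$ on $\pO$, we have $|w_{\xi\xi}|\le C|Dw|\le C$. On the other hand, $w_{\xi\xi}=u_{\xi\xi\beta}+O(\lambda_1)$. Therefore $|D_\beta V|\le CV$, and
\[
0\le D_\beta\big(\log V-\log q+\psi\big)\le C-N_1 .
\]
We fix $N_1$ so large that this is impossible.

\textbf{Case 2: $x_0\in\Omega_\mu$.} By Theorem \ref{normal}, Lemma \ref{key} and $N_2\mu\le1$,
\[
|\nabla\psi|\le N_1+C,\qquad L\psi\ge2c_0N_2-C(1+N_1).
\]
The first derivative test then gives $|\nabla\log V|\le N_1+C$. By Lemma \ref{second} and \eqref{first}, $L\log V\ge-C(1+|\nabla\log V|^2)$. Hence
\[
0\ge L\big(\log V-\log q+\psi\big)\ge2c_0N_2-C(1+N_1^2).
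\]
This is impossible for large $N_2$.
\end{proof}

The next two lemmas adapt the integral tools of \cite{WaY,WY14} to \eqref{eq}; see \cite{Qiu,Zhou} for constant $\Theta$. Let $J=\sqrt{\det g}$ and $\sigma_k=\sigma_k(D^2u)$. Put $c_k=f^{-k}\cos(k\pi/2-\Theta)$. From $\det(I+iA)=Je^{i\Theta}$ and $\operatorname{Re}(I+iA)^{-1}=g^{-1}$ we get
\begin{equation}\label{J}
J=\sum_{k=0}^nc_k\sigma_k,\qquad Jg^{ij}=\sum_{k=1}^nc_{k-1}\sigma_k^{ij},\qquad J\tr g^{-1}\le C\sum_{k=0}^{n-1}\sigma_k .
\end{equation}
Recall that $D_i\sigma_k^{ij}=0$ and $\sigma_k^{ij}u_{ij}=k\sigma_k$. Where $D^2u$ is diagonal, $|\sigma_k^{ii}|\le C\prod_{j\ne i}(1+a_j^2)^{1/2}=CJ\sqrt{g^{ii}}$. Thus, for any function $\zeta$ and vector $p$,
\begin{equation}\label{newton}
|\sigma_k^{ij}\zeta_ip_j|\le CJ|\nabla\zeta||p| .
\end{equation}
In particular, the operator $\Delta_g\zeta=J^{-1}D_i(Jg^{ij}\zeta_j)$ satisfies
\begin{equation}\label{drift}
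|\Delta_g\zeta-L\zeta|=J^{-1}|D_i(Jg^{ij})\zeta_j|\le C|\nabla\zeta| .
\end{equation}
All integrals below are taken with respect to $dx$.

\begin{lemma}\label{poincare}
Let $B'\Subset B\subset\Omega$ be concentric balls, and let $z\ge0$ be Lipschitz. Then
\[
\int_{B'}zJ\le C\int_B\big(z+|\nabla z|J\big),
\]
where $C$ also depends on the two radii.
\end{lemma}

\begin{proof}
Let $0\le\zeta\le1$ be a cutoff function in $B$ that equals one on $B'$. By \eqref{J} and \eqref{newton},
\begin{align*}
\int\zeta^2zJ&=\int\zeta^2z\cos\Theta-\sum_{k=1}^n\frac1k\int\sigma_k^{ij}(\zeta^2zc_k)_iu_j\\
&\le C\int_B(z+|\nabla z|J)+C\int\zeta zJ\sqrt{\tr g^{-1}} .
\end{align*}
The last term is at most $\frac12\int\zeta^2zJ+C\sum_{k\le n-1}\int_{\operatorname{supp}\zeta}z\sigma_k$. For $1\le k\le n-1$ we have $\sigma_k\ge0$, and $(\sigma_k^{ij})$ is nonnegative with trace $(n-k+1)\sigma_{k-1}$. So for any cutoff function $\eta$ in $B$,
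\[
k\int\eta z\sigma_k=-\int\sigma_k^{ij}(\eta z)_iu_j\le C\int_B|\nabla z|J+C\int_{\operatorname{supp}\eta}z\sigma_{k-1}.
\]
Iterating this on nested balls down to $\sigma_0=1$ proves the lemma.
\end{proof}

\begin{lemma}\label{mean}
Let $z\ge1$ be Lipschitz in $B_{s_0}(x_0)\Subset\Omega$. Suppose that $\int\langle\nabla z,\nabla\zeta\rangle J\le C\int\zeta J$ for all test functions $\zeta\ge0$. Then $z(x_0)\le Cs_0^{-n}\int_{B_{s_0}(x_0)}zJ$.
\end{lemma}

\begin{proof}
We follow Michael--Simon \cite{MS}. Let $X=x-x_0$, $Y=(Du-Du(x_0))/f(x_0)$, and $r^2=|X|^2+|Y|^2$. Then $D(r^2/2)=X+(f/f(x_0))AY$, and $|g^{-1/2}(X+AY)|\le r$. Together with \eqref{diff} and \eqref{drift}, this gives
\[
|\nabla r|\le1+Cr,\qquad\Delta_g(r^2/2)=n+O(r).
\]
Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. For $s<s_0$ put
\[
\mathcal I(s)=\int\chi(r/s)zJ,\qquad\zeta=\int_r^\infty t\chi(t/s)\,dt .
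\]
Then $0\le\zeta\le s^2\chi(r/s)$ and
\[
\Delta_g\zeta\le-(n-Cs)\chi(r/s)-(1+Cs)\frac rs\chi'(r/s).
\]
Using $\zeta$ as a test function, we find $-Cs^2\mathcal I\le-(n-Cs)\mathcal I+(1+Cs)s\mathcal I'$. Hence $e^{Cs}s^{-n}\mathcal I(s)$ is nondecreasing. Since $r^2=g(x_0)X\cdot X+o(|X|^2)$, its limit as $s\to0$ is $z(x_0)\int_{\R^n}\chi(|X|)\,dX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hess}]
Let $b>0$ be the function of Lemma \ref{logsub}, and let $M=\max_{\Ob}b$. By Lemma \ref{reduce} there is a point $x_0$ with
\begin{equation}\label{near}
d(x_0)\ge\mu,\qquad M-b(x_0)\le C .
\end{equation}
Consider
\[
v=\log\frac{M+1}{M+1-b}.
\]
This function is semiconvex, and $0\le v\le b\le CJ$. By Lemma \ref{logsub}, almost everywhere
\[
Lv=\frac{Lb}{M+1-b}+|\nabla v|^2\ge|\nabla v|^2-C|\nabla v|-C,
\]
with $C$ independent of $M$. The singular part of the distributional Hessian of $v$ is nonnegative. So \eqref{drift} gives, for every test function $\zeta\ge0$,
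\begin{equation}\label{jacobi}
\int\langle\nabla v,\nabla\zeta\rangle J+\frac12\int\zeta|\nabla v|^2J\le C\int\zeta J .
\end{equation}

All balls below are centered at $x_0$. Lemma \ref{poincare} with $z=1$ gives $\int_{B_{\mu/2}}J\le C$. Using the square of a cutoff function in \eqref{jacobi}, we get $\int_{B_{\mu/4}}|\nabla v|^2J\le C$. Lemma \ref{poincare} with $z=v$ then gives $\int_{B_{\mu/8}}vJ\le C$. By Lemma \ref{mean} with $z=1+v$, we have $v(x_0)\le C$. In view of \eqref{near}, this says that $\log(M+1)\le C$. Since $|\lambda_i|\le\lambda_1$, the theorem follows.
\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

\subsection{Existence and uniqueness}
Assume \eqref{C}. We write the boundary condition as $u_\beta+\mathcal Tu=\phi$. For \eqref{Robin}, $\mathcal Tu=u$. For \eqref{Neumann}, $\mathcal Tu$ is the mean of $u$ over $\Omega$ and $\lambda=-\mathcal Tu$. Let $u_0=\frac12\tan(\Theta_c/n)|x|^2$. For $0\le t\le1$, consider the problem with data
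\[
f_t=1-t+tf,\qquad\Theta_t=(1-t)\Theta_c+t\Theta,\qquad\phi_t=(1-t)(D_\beta u_0+\mathcal Tu_0)+t\phi .
\]
Conditions \eqref{data} and \eqref{C} hold for every $t$, and $u_0$ is a solution for $t=0$. Lemmas \ref{C0} and \ref{osc} and Theorems \ref{grad} and \ref{hess} bound all smooth solutions in $C^2(\Ob)$, uniformly in $t$.

We now use the estimate of Lieberman--Trudinger \cite{LT}, in the form used in \cite{LTU}. Suppose $G(x,M)$ is smooth and concave in $M$, with $G_M>0$. Then a smooth solution of $G(x,D^2u)=0$ with a smooth linear oblique boundary condition satisfies $\|u\|_{C^{2,\alpha}(\Ob)}\le C$, where $\alpha>0$ and $C$ depend only on $\|u\|_{C^2(\Ob)}$ and the data. To apply this, define $G=G_t(x,M)$ implicitly by
\[
F\big((M-GI)/f_t(x)\big)=\Theta_t(x).
\]
The function $G$ is smooth in $(t,x,M)$, we have $G_M>0$, and our equation is $G(x,D^2u)=0$. Differentiating the defining identity twice in $M$ and using Lemma \ref{phase}(2), we see that $G$ is concave. So the solutions are uniformly bounded in $C^{2,\alpha}(\Ob)$. By Schauder theory, $C^{2,\alpha}$ solutions are smooth and obey uniform higher order bounds. Hence the set of $t$ for which the problem is solvable is closed.

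The linearization is $z\mapsto(Lz/f_t,\,z_\beta+\mathcal Tz)$, from $C^{2,\alpha}(\Ob)$ to $C^\alpha(\Ob)\times C^{1,\alpha}(\pO)$. For $\mathcal Tz=z$ it is invertible \cite[Theorem 6.31]{GT}. In the other case it is a compact perturbation of this map, so it suffices to prove injectivity. By the strong maximum principle and the Hopf lemma, a nonconstant solution of a uniformly elliptic equation $a^{ij}z_{ij}=0$ attains its extrema only on $\pO$, and
\begin{equation}\label{hopf}
z_\beta>0\ \text{ at its maximum points},\qquad z_\beta<0\ \text{ at its minimum points}.
\end{equation}
This is impossible if $z_\beta$ is constant, and also if $z_\beta=-z$. So an element of the kernel is constant, and therefore zero. The set of solvable $t$ is thus open, and it contains $t=1$. Applying \eqref{hopf} to the difference of two solutions gives the uniqueness statements. This proves the first parts of Theorems \ref{thm1} and \ref{thm2}.

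\subsection{Necessity of the curvature condition}
Suppose \eqref{C} fails at $0\in\pO$. All balls here are centered at $0$. For $x\in\Omega_{\mu_0}$ let $T_x=\nu(x)^\perp$ and $\II_x=-D^2d(x)|_{T_x}$. We claim that there are a small $r>0$ and a constant $C_0$ such that, for every $C^2$ solution of \eqref{eq}, every $x\in\Omega\cap B_r$ and every $N\ge0$,
\begin{equation}\label{bad}
D^2u(x)|_{T_x}\le t\,\II_x+NI\quad\Longrightarrow\quad t\le C_0(1+N).
\end{equation}
There are two cases. If $\Theta(0)>\Theta_c$, then near $0$ the form $\II_x$ has an eigenvalue below $-c$, while $D^2u\ge-CI$ by Lemma \ref{phase}(1). If $\Theta(0)=\Theta_c$, then $\kappa(0)\notin\cC_{n-1}$, so $\II_x+\delta I\notin\cC_{n-1}$ near $0$ for some $\delta>0$. As $D^2u|_{T_x}\in\cC_{n-1}$ by Lemma \ref{cone}, we get $t\le N/\delta$. This proves \eqref{bad}.

Take $\chi\in C_c^\infty(B_{r/2})$ with $\chi\ge0$ and $\chi=1$ on $B_{r/4}$. Suppose $u\in C^2(\Omega)\cap C^1(\Ob)$ solves \eqref{Robin} or \eqref{Neumann} with $\phi=M\chi$, where $M>0$. We show that $M$ is bounded. The constants below do not depend on $M$. Let $m=\max u$, and let $\ell$ be as in Lemma \ref{C0}, so that $\ell\le C$.

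\textbf{Step 1.} Consider the maximum of $u+N_1\sqrt d$ over $\Ob\cap\overline B_r$, where $N_1>2C_0\sqrt r$. It is not attained on $\pO\cap B_r$, because $u\in C^1(\Ob)$. At a maximum point in $\Omega\cap B_r$ we would have $D^2u|_{T_x}\le\frac{N_1}{2\sqrt d}\II_x$, contrary to \eqref{bad}. So the maximum is attained on $\partial B_r$. Hence there is $y\in\Ob\setminus B_r$ with $u(y)\ge m-C_1$.

\textbf{Step 2.} Let $\Lambda=m-\max_{\pO\cap\overline B_{r/8}}u\ge0$. Fix a nonzero harmonic function $\omega\in C^\infty(\Ob)$ whose boundary values lie in $[0,1]$ and vanish outside $B_{r/8}$. Then $u+\Lambda\omega\le m$ on $\pO$. By the Hopf lemma, $\omega_\beta\le-c$ on $\pO\setminus B_{r/2}$.

Put $\Phi=u+\Lambda\omega+N_2|x|^2$, where $\frac34N_2r^2>C_1$. This function is subharmonic, and $\Phi(y)>m+N_2r^2/4$. So it attains its maximum at some $y'\in\pO\setminus\overline B_{r/2}$. There $u(y')\ge m-C$, and hence $\ell(y')\le\min\ell+C$ for either problem. Therefore
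\[
0\le\Phi_\beta(y')\le\min\ell-c\Lambda+C .
\]
It follows that $\Lambda\le C$ and $\ell\ge-C$. In particular,
\begin{equation}\label{big}
u_\beta\ge M-C\quad\text{on }\pO\cap\overline B_{r/4}.
\end{equation}

\textbf{Step 3.} Since $\Lambda\le C$, there is a uniform $N_3$ such that $\Psi=u-N_3|x|^2$ is larger at some point of $\pO\cap\overline B_{r/8}$ than anywhere on $\Ob\cap\partial B_{r/4}$. For small $s>0$, the restriction of $\Psi$ to the hypersurface $\{d=s\}\cap\overline B_{r/4}$ then has a maximum point $x_s\in B_{r/4}$. At $x_s$ we have $D\Psi=\Psi_\nu\nu$ and $D^2\Psi|_{T_{x_s}}\le\Psi_\nu\II_{x_s}$. By \eqref{bad}, $\Psi_\nu(x_s)\le C$. Letting $s\to0$, we find a point of $\pO\cap\overline B_{r/4}$ at which $u_\beta\le C$. By \eqref{big}, $M\le C$.

Thus there is no solution when $M$ is large. This completes the proofs of Theorems \ref{thm1} and \ref{thm2}.

\subsection{Subcritical phases}
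A connected domain with $\kappa\ge0$ is convex. So for $|\Theta|\ge\Theta_c$, Theorem \ref{thm3} follows from Theorems \ref{thm1} and \ref{thm2} and the symmetry $u\mapsto-u$.

Now let $|\Theta|<\Theta_c$, so that $n\ge3$. We need a solution with an isolated singular point. For $n=3$ such solutions are due to Nadirashvili--Vl\u adu\c t \cite{NV} and Wang--Yuan \cite{WY13}. The following variant of their construction works in every dimension. We write $x=(x_1,x')$.

\begin{lemma}\label{sing}
There is a $C^1$ function $U$ near $0$ that is smooth and solves $F(D^2U)=\Theta$ away from $0$, with the following property. If $u$ is a $C^2$ solution of $F(D^2u)=\Theta$ near $0$, then $U-u$ has no local extremum at $0$.
\end{lemma}

\begin{proof}
We have $-(n-1)\frac\pi2<\Theta-\frac\pi2<(n-3)\frac\pi2$. So we can choose real numbers $b_2,\dots,b_n$ with
\[
\sum_{j\ge2}\arctan b_j=\Theta-\frac\pi2,\qquad b_2+b_3<0 .
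\]
Put $b_1=0$, $\gamma_j=(1+b_j^2)^{-1}$ and $\epsilon=-(b_2+b_3)\gamma_2\gamma_3/\sum_{j=1}^n\gamma_j>0$. Let
\[
W_0(y)=\frac12\sum_{j\ge2}b_jy_j^2+y_1y_2y_3-\epsilon\Big(\frac{y_1^4}{12}+\frac{y_1^2|y'|^2}2\Big)+\sum_{j\ge2}k_jy_j^4 .
\]
Up to $O(|y|^3)$, the function $F(D^2W_0)-\Theta+\frac\pi2$ equals
\[
-\epsilon|y|^2-\epsilon y_1^2\sum_{j\ge2}\gamma_j+12\sum_{j\ge2}\gamma_jk_jy_j^2
-(b_2+b_3)\gamma_2\gamma_3y_1^2-b_3\gamma_3y_2^2-b_2\gamma_2y_3^2 .
\]
The coefficient of $y_1^2$ vanishes by the choice of $\epsilon$. We choose the $k_j$ so that the other coefficients vanish. The Cauchy--Kovalevskaya theorem gives an analytic solution of $F(D^2W)=\Theta-\frac\pi2$ near $0$ with the same Cauchy data as $W_0$ on $\{y_1=0\}$. Its Taylor coefficients up to order four are determined by these data and by the equation differentiated at most twice. Hence $W=W_0+O(|y|^5)$, and $W_{11}\le-\epsilon|y|^2/2$ near $0$.

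The map $y\mapsto x=(-W_1(y),y')$ is therefore a homeomorphism between neighborhoods of $0$, and a local diffeomorphism away from $0$. For a small fixed $\delta$ and $x$ near $0$, define
\[
U(x)=x_1y_1+W(y)=\max_{|t|\le\delta}\big(x_1t+W(t,x')\big).
\]
Then $DU=(y_1,D_{y'}W)$ is continuous, and $U$ is smooth for $x\ne0$. Differentiating $x+iDU$ with respect to $y$ gives
\[
-W_{11}\det(I+iD^2U)=i\det(I+iD^2W).
\]
So $F(D^2U)-F(D^2W)\in\frac\pi2+2\pi\mathbb Z$. This difference is a continuous function of the matrix $D^2W$ on the connected set $\{W_{11}<0\}$, and it equals $\frac\pi2$ on diagonal matrices. Thus $F(D^2U)=\Theta$ for $x\ne0$.

We have $W(t,0)=O(t^4)$ and $W(t,x')\le W(0,x')+tx_2x_3-ct^4$. Consequently $U(0)=0$ and
\[
U(x_1,0)\ge c|x_1|^{4/3},\qquad U(0,x')\le\frac12\sum_{j\ge2}b_jx_j^2+C|x'|^{8/3}.
\]
The first inequality excludes a local maximum of $U-u$ at $0$. At a local minimum, the second would give $D^2u(0)|_{e_1^\perp}\le\operatorname{diag}(b_2,\dots,b_n)$. By eigenvalue interlacing, $F(D^2u(0))<\frac\pi2+\sum_{j\ge2}\arctan b_j=\Theta$, a contradiction.
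\end{proof}

To finish the proof of Theorem \ref{thm3}, translate so that $0\in\Omega$. Replacing $U$ by $N^2U(x/N)$ with $N$ large, we may assume that $U$ is defined near $\Ob$. Take $\phi=U_\beta+U$ in \eqref{Robin} and $\phi=U_\beta$ in \eqref{Neumann}. These data are smooth on $\pO$.

Suppose $u\in C^2(\Ob)$ is a solution. By Lemma \ref{sing}, $z=U-u$ is not constant and has no extremum at $0$. It satisfies a linear equation $a^{ij}z_{ij}=0$, which is locally uniformly elliptic on the connected set $\Ob\setminus\{0\}$. So \eqref{hopf} holds. But $z_\beta=-z$ or $z_\beta=-\lambda$ on $\pO$, a contradiction. This proves Theorem \ref{thm3}.

\end{document}
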